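\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newtheorem*{notation}{Notations}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\tdelta}{\tilde{\Delta}}
\newcommand{\co}{\mathsf{c}}
\newcommand{\lo}{\mathsf{l}}
\newcommand{\tr}{\mathsf{t}}

\title{Sharp lower bounds for the fundamental polynomial invariant of matroids}
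\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The polynomial invariant attached by Foissy to boolean functions counts, for a loopless matroid, the colorings whose classes are independent. We prove that one such coloring $c$ guarantees at least $\prod_x(|L(x)|-c(x)+1)$ colorings from any lists $L(x)$ with $|L(x)|\geq c(x)$. This is a sharp counting form of the theorems of Seymour and Laso\'n, and it extends to all matroids the classical bounds of M.~Hall, Ostrand and Jurkat--Ryser on permanents. In particular, a matroid of rank $r$ which splits into $k$ bases does so in at least $(k!)^r$ ordered ways, and we describe the cases of equality.

Using Lorentzian polynomials, we then show that, for a given rank partition, the partition matroid minimizes every coefficient of the associated symmetric function. Finally, we prove that the Hopf algebra of matroids, with the restriction coproduct, has no double bialgebra structure with nonnegative structure constants.
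\end{abstract}

\noindent\textbf{\textit{Keywords.}} Matroids; list colorings; arboricity polynomial; Lorentzian polynomials; double bialgebras.

\noindent\textbf{\textit{AMS classification.}} 05B35 05A20 05C15 16T30

\tableofcontents

\section*{Introduction}

A connected double bialgebra comes with a distinguished morphism to a polynomial algebra. For graphs, this morphism is the chromatic polynomial. In order to bring matroids into this theory, Foissy \cite{Foissy1} regards their rank functions as boolean functions, and embeds them in a double bialgebra of rigid boolean functions. The resulting invariant $\Phi$ has a simple meaning: if $f$ is a loopless matroid on $X$, then $\Phi(f)(k)$ is the number of maps from $X$ to $\{1,\ldots,k\}$ with independent fibers. It is the arboricity polynomial of Breuer and Klivans \cite{BK}, who observed that it is neither a deletion-contraction invariant nor a valuation. The usual tools for matroid invariants are therefore not available.

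This construction raises two questions: how small can the values of $\Phi$ be, and is it really necessary to leave the class of matroids in order to contract? We answer the first one, and we answer the second one for the coproducts defined by counting.

\medskip

The classical results on colorings of matroids are existence theorems. Edmonds \cite{Edmonds} determined the integers $k$ such that $\Phi(f)(k)\neq0$. Seymour \cite{Seymour} proved that for these $k$, a coloring can be chosen from arbitrary lists of $k$ colors, and Laso\'n \cite{Lason} treated lists of unequal sizes. Our main result counts these colorings (Corollary \ref{corlist}; see Theorem \ref{theomain} for a weighted version). Let $c:X\longrightarrow\{1,2,\ldots\}$ be a coloring, and let each $x\in X$ be given a list $L(x)$ of at least $c(x)$ colors. Then
\begin{equation}\label{EQ1}
|\{\mbox{colorings $g$ such that $g(x)\in L(x)$ for all $x$}\}|\geq\prod_{x\in X}\big(|L(x)|-c(x)+1\big).
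\end{equation}
In rank one, colorings from lists are systems of distinct representatives. We then recover the bounds of M.~Hall \cite{Hall} and Ostrand \cite{Ostrand}, and the weighted version is the lower bound of Jurkat and Ryser for permanents \cite{JR}. In arbitrary rank, we obtain the following.
\begin{itemize}
\item If $X$ has a partition into independent sets of cardinalities $\mu_1\geq\cdots\geq\mu_m$, then for any $k\geq m$,
\[\Phi(f)(k)\geq k^{\mu_1}(k-1)^{\mu_2}\cdots(k-m+1)^{\mu_m}.\]
For $k>m$, equality holds only for a partition matroid (Proposition \ref{propequal}).
\item If $f$ has rank $r$ and $X$ is a disjoint union of $k$ bases, then $X$ has at least $(k!)^r$ ordered partitions into bases. Equality holds if, and only if, there is a complete chain of flats $F_j$ of rank $j$ with $|F_j|=kj$ (Theorem \ref{theoequal}).
\item The comparison with the partition matroid remains true when the cardinality of each color class is prescribed (Theorem \ref{theosym}). This gives a counting form of the theorem of Dias da Silva on rank partitions \cite{DdS}.
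\end{itemize}
For comparison, the best general estimates we know how to extract from earlier work, in the case of $k$ disjoint bases, are $k^r$ and $(k/e)^{kr}$. The first comes from multiple exchange, and the second from Gurvits' capacity inequality \cite{Gurvits} combined with the entropy bound of \cite{AOV}. The second is smaller than $(k!)^r$ by a factor of at least $(2\pi k)^{r/2}$. The sharp value cannot be obtained by finding a suitable partition matroid inside $f$, in the manner of \cite{BSY}: such a matroid need not exist, see Example \ref{exK4}.

The proof of (\ref{EQ1}) starts from an idea of Laso\'n and Lubawski \cite{LL}, who use the multiple exchange property of Greene and Woodall \cite{Greene,Woodall} to move elements down from one color class to the next, and so obtain one admissible class for a new color. We let this procedure branch at every step, and show that its outcomes partition the boolean lattice into intervals (Proposition \ref{propintervals}). Theorems \ref{theosym} and \ref{theoequal} use another method: a symmetrization in the spirit of Zykov \cite{Zykov}, controlled by the theory of Lorentzian polynomials of Br\"and\'en and Huh \cite{BH}. This theory was applied to partitions into independent sets in \cite{ACDEHW,CCLW}, where the matroid is fixed and the cardinalities of the classes vary. Here the cardinalities are fixed and the matroid varies.

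\medskip

Concerning the second question, it is shown in \cite[Theorem 4.25]{Foissy1} that matroids are not stable under the contraction introduced there. Related existence problems are studied in \cite{Foissy2} for species, and in \cite{FM} for generalized permutahedra. We prove that changing the contraction does not help: no second coproduct with nonnegative coefficients and nonnegative counit makes the restriction Hopf algebra of matroids a double bialgebra (Theorem \ref{theonogo}). Nothing is assumed on the form of this coproduct, and the result also holds for graphic matroids and for linear matroids over any field.

Two points are not settled here. Theorem \ref{theonogo} says nothing about coproducts with coefficients of both signs. Moreover, we do not know whether the number of colorings from lists of cardinality $k$ is always at least $\Phi(f)(k)$ itself; we only prove that these two numbers obey the same sharp lower bound.

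\medskip

Section \ref{sec1} recalls the results we use. Section \ref{sec2} is devoted to (\ref{EQ1}) and its first consequences, Section \ref{sec3} to symmetrization and extremal matroids, and Section \ref{sec4} to the second coproduct.

\begin{notation}
\begin{enumerate}
\item We put $[n]=\{1,\ldots,n\}$ and $\N^*=\{1,2,\ldots\}$. Vector spaces are real.
\item Let $X$ be a finite set. Its set of subsets is $\calP(X)$. For $A\subseteq B\subseteq X$, we put $[A,B]=\{S\mid A\subseteq S\subseteq B\}$. The indicator function of $A$ is $1_A$, and $e_x=1_{\{x\}}$. We write $A+x$ and $A-x$ for $A\cup\{x\}$ and $A\setminus\{x\}$.
\item For $\alpha\in\N^X$, we put $\alpha(A)=\sum_{x\in A}\alpha_x$, $\alpha!=\prod_x\alpha_x!$ and $\|\alpha\|^2=\sum_x\alpha_x^2$.
\item The conjugate of an integer partition $\mu$ is denoted by $\mu'$, so $\mu'_j=|\{i\mid\mu_i\geq j\}|$.
\end{enumerate}
\end{notation}

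\section{Reminders}\label{sec1}

\subsection{Matroids and colorings}

Our reference for matroids is \cite{Oxley}. As in \cite{Foissy1}, a matroid on $X$ is identified with its rank function $f:\calP(X)\longrightarrow\N$, and its restriction to $A$ is denoted by $f_{\mid A}$. A set $A$ is independent if $f(A)=|A|$.

\begin{defi}
A coloring of $f$ with colors in a set $P$ is a map $g:X\longrightarrow P$ all of whose fibers are independent. These fibers are the classes of $g$.
\end{defi}

By \cite[Proposition 5.2]{Foissy1}, if $f$ has no loop, then $\Phi(f)(k)$ is the number of colorings of $f$ with colors in $[k]$. A loop only multiplies $\Phi(f)(k)$ by $k$. \emph{In Sections \ref{sec2} and \ref{sec3}, matroids are loopless.}

\begin{example}\label{expart}
Let $\mu=(\mu_1\geq\cdots\geq\mu_m)$ be an integer partition. We denote by $p_\mu$ the direct sum of rank one matroids of cardinalities $\mu'_1,\mu'_2,\ldots$, and call it the partition matroid of shape $\mu$. Its elements are the boxes of the diagram of $\mu$, and a set is independent when it has at most one box in each column. The rows form a coloring, and
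\[\Phi(p_\mu)(k)=\prod_{i=1}^m(k-i+1)^{\mu_i}.\]
\end{example}

\begin{theo}[\cite{Edmonds,EF}]\label{theounion}
Let $f_1,\ldots,f_k$ be matroids on $X$. There is a decomposition $X=I_1\sqcup\cdots\sqcup I_k$, with $I_i$ independent for $f_i$, if, and only if, $|Y|\leq f_1(Y)+\cdots+f_k(Y)$ for all $Y\subseteq X$.
\end{theo}

We need the following form of the multiple exchange property \cite{Greene,Woodall}.

\begin{lemma}\label{lemexchange}
Let $A,R,J$ be pairwise disjoint subsets of $X$, such that $A\sqcup R$ and $J$ are independent. There is a decomposition $J=K\sqcup D$ such that $A\sqcup K$ and $R\sqcup D$ are independent.
\end{lemma}

\begin{proof}
Consider the matroids on $J$ given by $f_1(Y)=f(Y\cup A)-|A|$ and $f_2(Y)=f(Y\cup R)-|R|$. By submodularity, for any $Y\subseteq J$,
\[f_1(Y)+f_2(Y)\geq f(Y)+f(Y\cup A\cup R)-|A\cup R|\geq|Y|.\]
We conclude with Theorem \ref{theounion}.
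\end{proof}

\subsection{Lorentzian polynomials}

Lorentzian polynomials form a class of homogeneous polynomials with nonnegative coefficients. Only the following properties will be used.

\begin{theo}[\cite{BH}]\label{theoBH}
\begin{enumerate}
\item The generating polynomial $\sum_B\prod_{x\in B}z_x$ of the bases of a matroid is Lorentzian.
\item A product of Lorentzian polynomials is Lorentzian.
\item Let $\sum_\alpha N(\alpha)z^\alpha/\alpha!$ be Lorentzian. Its support is M-convex, and therefore contains all the integer points of its convex hull. Moreover, if $x\neq y$ and $\alpha_x,\alpha_y\geq1$, then
\[N(\alpha)^2\geq N(\alpha+e_x-e_y)\,N(\alpha-e_x+e_y).\]
\end{enumerate}
\end{theo}

These are Theorem 3.10, Corollary 2.32, Theorem 2.25 and Proposition 4.4 of \cite{BH}. For the property of M-convex sets, see \cite[Theorem 4.12]{Murota}.

\subsection{Double bialgebras}

A double bialgebra is a bialgebra $(H,m,\Delta)$, of counit $\varepsilon_\Delta$, together with a second coproduct $\delta$, of counit $\epsilon$, such that $(H,m,\delta)$ is a bialgebra and
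\begin{align}\label{EQ2}
(\Delta\otimes\id)\circ\delta&=m_{1,3,24}\circ(\delta\otimes\delta)\circ\Delta,&
(\varepsilon_\Delta\otimes\id)\circ\delta(h)&=\varepsilon_\Delta(h)1.
\end{align}
Here $m_{1,3,24}(a\otimes b\otimes a'\otimes b')=a\otimes a'\otimes bb'$.

Let $\calC$ be a nonempty class of matroids, stable under isomorphisms, direct sums and restrictions. The space $\calH_\calC$ spanned by its isomorphism classes is a commutative and cocommutative Hopf algebra, whose product is the direct sum and whose coproduct is
\[\Delta(f)=\sum_{A\subseteq X}f_{\mid A}\otimes f_{\mid X\setminus A}.\]
As an algebra, it is the polynomial algebra on the nonempty connected matroids of $\calC$.

\section{Colorings from lists}\label{sec2}

\subsection{A partition of the boolean lattice}

The next result produces many sets which can receive a new color, together with a recoloring of what is left.

\begin{prop}\label{propintervals}
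Let $f$ be a matroid on $X$ and let $c:X\longrightarrow\N^*$ be a coloring. There is a family $\calF$ of pairs $(A,D)$ of disjoint subsets of $X$ such that:
\begin{enumerate}
\item The intervals $[A,A\sqcup D]$, for $(A,D)\in\calF$, form a partition of $\calP(X)$.
\item For any $(A,D)\in\calF$, the set $A$ is independent, $c\geq2$ on $D$, and $c-1_D$ restricts to a coloring of $f_{\mid X\setminus A}$.
\end{enumerate}
In particular, distinct pairs of $\calF$ have distinct first components.
\end{prop}

\begin{proof}
Let $m\geq1$ be such that $c$ takes its values in $[m]$. We put $I_j=c^{-1}(j)$ and $X_j=I_1\sqcup\cdots\sqcup I_j$. We construct inductively a family $\calF_j$ which satisfies 1 and 2 for $f_{\mid X_j}$, and also:
\begin{enumerate}
\item[3.] For any $(A,D)\in\calF_j$, the set $A\sqcup R$ is independent, where $R=I_j\setminus(A\sqcup D)$.
\end{enumerate}
Note that $R$ is the class of color $j$ of $c-1_D$ on $X_j\setminus A$.

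We start with $\calF_1=\{(A,\emptyset)\mid A\subseteq I_1\}$. Assume that $\calF_j$ is constructed, with $j<m$, and let $(A,D)\in\calF_j$. By 3 and Lemma \ref{lemexchange}, we can choose a decomposition
\begin{equation}\label{EQ3}
I_{j+1}=K\sqcup D^+,\qquad\mbox{with $A\sqcup K$ and $R\sqcup D^+$ independent.}
\end{equation}
The children of $(A,D)$ are the pairs $(A\sqcup A^+,D\sqcup D^+)$, where $A^+$ is an arbitrary subset of $K$. Let $\calF_{j+1}$ be the set of the children of all the pairs of $\calF_j$.

Let $S\subseteq X_{j+1}$. The set $S\cap X_j$ belongs to the interval of a unique $(A,D)\in\calF_j$. Then $S$ belongs to the interval of exactly one child of this pair, namely the one with $A^+=S\cap K$, and to the interval of no child of another pair. This proves 1.

Consider now a child $(A\sqcup A^+,D\sqcup D^+)$. In passing from the parent to the child, the classes of colors $1,\ldots,j-1$ are unchanged. The class of color $j$ becomes $R\sqcup D^+$, and the class of color $j+1$ is $K\setminus A^+$. Both are independent. Finally, $(A\sqcup A^+)\sqcup(K\setminus A^+)=A\sqcup K$ is independent. This proves 2 and 3, and we take $\calF=\calF_m$.
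\end{proof}

\subsection{The main inequality}

Let $P$ be a finite set of colors, and let $w:X\times P\longrightarrow\R_{\geq0}$. We put
\[Z(f,w)=\sum_{g:X\rightarrow P\mbox{\scriptsize\ coloring}}\ \prod_{x\in X}w(x,g(x)).\]
For $x\in X$ and $j\geq1$, let $s_j(x)$ be the total weight of $x$ once its $j-1$ heaviest colors are discarded:
\[s_j(x)=\min_{\substack{Q\subseteq P,\\ |Q|\leq j-1}}\ \sum_{a\in P\setminus Q}w(x,a).\]

\begin{theo}\label{theomain}
For any matroid $f$ on $X$, any coloring $c:X\longrightarrow\N^*$, and any $w:X\times P\longrightarrow\R_{\geq0}$,
\[Z(f,w)\geq\prod_{x\in X}s_{c(x)}(x).\]
\end{theo}

\begin{proof}
We use induction on $|P|$, for all matroids at once. If $P=\emptyset$, both sides are $1$ when $X=\emptyset$, and $0$ otherwise.

Let $a\in P$. We denote by $w'$ the restriction of $w$ to the colors of $P-a$, and by $s'_j$ the corresponding quantities. Sorting the colorings according to the class of $a$, we obtain
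\begin{equation}\label{EQ4}
Z(f,w)=\sum_{A\mbox{\scriptsize\ independent}}\ \prod_{x\in A}w(x,a)\ Z(f_{\mid X\setminus A},w').
\end{equation}
We write $\sigma_x=s_{c(x)}(x)$. Keeping or discarding the color $a$ in the definition of $\sigma_x$ gives
\begin{align*}
\sigma_x&\leq w(x,a)+s'_{c(x)}(x),&
\sigma_x&\leq s'_{c(x)-1}(x)\quad\mbox{if }c(x)\geq2.
\end{align*}
By the first inequality, we can write $\sigma_x=u_x+v_x$, with $0\leq u_x\leq w(x,a)$ and $0\leq v_x\leq s'_{c(x)}(x)$.

In (\ref{EQ4}), we keep only the first components of the pairs $(A,D)\in\calF$ of Proposition \ref{propintervals}; they are distinct. We apply the induction hypothesis to $f_{\mid X\setminus A}$ and its coloring $c-1_D$. This gives
\begin{align*}
Z(f,w)&\geq\sum_{(A,D)\in\calF}\ \prod_{x\in A}w(x,a)\prod_{x\in D}s'_{c(x)-1}(x)\prod_{x\notin A\sqcup D}s'_{c(x)}(x)\\
&\geq\sum_{(A,D)\in\calF}\ \prod_{x\in A}u_x\prod_{x\in D}(u_x+v_x)\prod_{x\notin A\sqcup D}v_x\\
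&=\sum_{(A,D)\in\calF}\ \sum_{S\in[A,A\sqcup D]}\ \prod_{x\in S}u_x\prod_{x\notin S}v_x.
\end{align*}
As the intervals partition $\calP(X)$, the last expression is $\prod_{x\in X}(u_x+v_x)=\prod_{x\in X}\sigma_x$.
\end{proof}

\begin{cor}\label{corlist}
Let $c:X\longrightarrow\N^*$ be a coloring of $f$. For each $x\in X$, let $L(x)$ be a finite set with $|L(x)|\geq c(x)$. The number of colorings $g$ of $f$ such that $g(x)\in L(x)$ for all $x$ is at least
\[\prod_{x\in X}\big(|L(x)|-c(x)+1\big).\]
\end{cor}

\begin{proof}
Take $w(x,a)=1$ if $a\in L(x)$, and $w(x,a)=0$ otherwise.
\end{proof}

This bound is attained by $p_\mu$, colored by its rows, whenever the lists increase for the inclusion along each column.

\begin{cor}\label{corphi}
Assume that $f$ has a coloring with classes of cardinalities $\mu_1,\ldots,\mu_m$, and let $k\geq m$. For any lists of cardinality $k$, the number of colorings from these lists is at least $\prod_{i=1}^m(k-i+1)^{\mu_i}$. In particular:
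\begin{enumerate}
\item $\Phi(f)(k)\geq\prod_{i=1}^m(k-i+1)^{\mu_i}$.
\item If $f$ has rank $r$ and $X$ is a disjoint union of $k$ bases, then $\Phi(f)(k)\geq(k!)^r$.
\end{enumerate}
\end{cor}

\begin{example}\label{exK4}
If the edge set of a graph on $v$ vertices is a disjoint union of $k$ spanning trees, then it has at least $(k!)^{v-1}$ ordered decompositions of this kind. For $K_4$ and $k=2$, the bound is $8$ and the true number is $12$. However, the edges of $K_4$ cannot be grouped into three pairs in such a way that all $8$ transversals are trees. Indeed, each of the four triangles would have to contain a pair, whereas a pair lies in at most one triangle.
\end{example}

\begin{remark}
Theorem \ref{theomain} also gives a birthday inequality for matroids. Let the elements choose their colors independently, each with its own distribution, and assume that no choice has probability larger than $1/k$. With the hypotheses of Corollary \ref{corphi}, the result is a coloring with probability at least $\prod_i\left(1-\frac{i-1}{k}\right)^{\mu_i}$.
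\end{remark}

\subsection{Equality in the presence of a spare color}

\begin{prop}\label{propequal}
Assume that $f$ has a coloring with classes of cardinalities $\mu_1\geq\cdots\geq\mu_m\geq1$, and let $k>m$. Then $\Phi(f)(k)=\Phi(p_\mu)(k)$ if, and only if, $f$ is isomorphic to $p_\mu$.
\end{prop}

\begin{proof}
Only the direct implication needs a proof. Let $I_1,\ldots,I_m$ be the classes. If, for each $j<m$, every element of $I_{j+1}$ is parallel to an element of $I_j$, then $f$ is isomorphic to $p_\mu$. So let $y\in I_{j+1}$ be parallel to no element of $I_j$. We show that the inequality of Corollary \ref{corphi} is strict.

If $I_j+y$ is independent, we move $y$ to $I_j$. This multiplies the bound by $\frac{k-j+1}{k-j}>1$, and we are done.

Otherwise, let $C$ be the circuit of $I_j+y$. By Lemma \ref{lemexchange}, we can write $I_j=K'\sqcup D'$, with $K'+y$ and $(I_{j+1}-y)\sqcup D'$ independent. Then $C$ meets $D'$, and we choose $x\in C\cap D'$. The three sets
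\[I_j-x+y,\qquad I_{j+1}-y+x,\qquad\{x,y\}\]
are independent.

We now specify some of the choices (\ref{EQ3}). For the pair $(\emptyset,\emptyset)$, we take $D^+=\emptyset$ at every step, so that $(\{x\},\emptyset)\in\calF_j$. For this last pair, we take $D^+=\{y\}$, which is allowed by the previous paragraph. Any $(A,D)\in\calF$ with $A\cap X_j=\{x\}$ descends from $(\{x\},\emptyset)\in\calF_j$, and hence satisfies $y\notin A$. So $\{x,y\}$ is not the first component of a pair of $\calF$.

Take $P=[k]$ and $w=1$ in the proof of Theorem \ref{theomain}. The term of (\ref{EQ4}) indexed by $\{x,y\}$ was dropped in this proof. It is positive, since $k-1\geq m$.
\end{proof}

\section{Symmetrization and extremal matroids}\label{sec3}

\subsection{Changing the multiplicities}

Let $f$ be a matroid on $X$ and $\alpha\in\N^X$. We denote by $f_\alpha$ the matroid obtained by replacing each $x$ by $\alpha_x$ parallel copies; $x$ is deleted if $\alpha_x=0$. For $\nu=(\nu_1,\ldots,\nu_k)\in\N^k$, let $N_\nu(\alpha)$ be the number of colorings of $f_\alpha$ with colors in $[k]$ whose class of color $i$ has $\nu_i$ elements, for all $i$.

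\begin{lemma}\label{lemlorentz}
If $\nu_i\leq f(X)$ for all $i$, then $\sum_\alpha N_\nu(\alpha)z^\alpha/\alpha!$ is Lorentzian. In particular, if $x\neq y$ and $\alpha_x,\alpha_y\geq1$, then
\begin{equation}\label{EQ5}
N_\nu(\alpha)^2\geq N_\nu(\alpha+e_x-e_y)\,N_\nu(\alpha-e_x+e_y).
\end{equation}
\end{lemma}

\begin{proof}
A coloring counted by $N_\nu(\alpha)$ is given by two data:
\begin{itemize}
\item Independent sets $J_1,\ldots,J_k$ of $f$, with $|J_i|=\nu_i$ and $\sum_i1_{J_i}=\alpha$.
\item For each $x$, a bijection between the copies of $x$ and $\{i\mid x\in J_i\}$.
\end{itemize}
So our polynomial is $h_{\nu_1}\cdots h_{\nu_k}$, where $h_d$ is the generating polynomial of the independent sets of cardinality $d$. These sets are the bases of a truncation of $f$, and Theorem \ref{theoBH} applies.
\end{proof}

\subsection{The symmetric function}

We refine $\Phi(f)$ by the symmetric function
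\[\Psi(f)=\sum_{g:X\rightarrow\N^*\mbox{\scriptsize\ coloring}}\ \prod_{x\in X}t_{g(x)}.\]
Denoting by $\mathbf{e}_d$ the elementary symmetric functions, $\Psi(p_\mu)=\prod_j\mu'_j!\,\mathbf{e}_{\mu'_j}$.

\begin{theo}\label{theosym}
If $f$ has a coloring with classes of cardinalities $\mu_1\geq\cdots\geq\mu_m$, then all the coefficients of $\Psi(f)-\Psi(p_\mu)$ are nonnegative.
\end{theo}

\begin{proof}
We put $n=|X|$ and $\varphi(A)=\sum_{i=1}^m\min(\mu_i,f(A))$. As a sum of rank functions, $\varphi$ is submodular, and it is bounded by $n$. Let
\[\calQ=\{\alpha\in\N^X\mid\alpha(X)=n\mbox{ and }\alpha(A)\leq\varphi(A)\mbox{ for all }A\subseteq X\}.\]
The given coloring shows that $1_X\in\calQ$. We call $\alpha\in\calQ$ terminal if there is no pair $x\neq y$ such that both $\alpha+e_x-e_y$ and $\alpha-e_x+e_y$ belong to $\calQ$.

\medskip

\textit{First step: if $\alpha$ is terminal, then $f_\alpha$ is isomorphic to $p_\mu$.} We say that $A$ is saturated if $\alpha(A)=\varphi(A)$. By submodularity, unions and intersections of saturated sets are saturated. The empty set and the support $S$ of $\alpha$ are saturated. We choose a maximal chain of saturated sets
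\[\emptyset=S_0\subsetneq S_1\subsetneq\cdots\subsetneq S_l=S.\]
Suppose that $S_j\setminus S_{j-1}$ contains two distinct elements $x$ and $y$. If a saturated set $A$ contained exactly one of them, then $S_{j-1}\cup(A\cap S_j)$ could be inserted in the chain. So no saturated set separates $x$ and $y$, and both $\alpha\pm(e_x-e_y)$ belong to $\calQ$. This contradicts the hypothesis on $\alpha$.

Hence $S_j=S_{j-1}+x_j$ for all $j$, and $\alpha_{x_j}=\varphi(S_j)-\varphi(S_{j-1})>0$. This forces $f(S_j)>f(S_{j-1})$, so $S$ is independent and $f(S_j)=j$. Consequently, $\alpha_{x_j}=\mu'_j$. Since these numbers add up to $n$, the claim follows.

\medskip

\textit{Second step.} Fix $\nu\in\N^k$, and let $b$ be the coefficient of $t^\nu$ in $\Psi(p_\mu)$. We have to prove that $N_\nu(1_X)\geq b$, and we may assume that $b>0$. Then $\nu_i\leq\mu_1\leq f(X)$ for all $i$, so Lemma \ref{lemlorentz} applies.

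By the first step, $N_\nu=b$ at every terminal point. The vertices of the convex hull of $\calQ$ are terminal, so they belong to the support of $N_\nu$. By Theorem \ref{theoBH}, $N_\nu$ is positive on the whole of $\calQ$.

Among the points of $\calQ$ where $N_\nu$ is minimal, we choose $\alpha$ with $\|\alpha\|^2$ maximal. If $\alpha$ were not terminal, (\ref{EQ5}) and positivity would show that two points $\alpha\pm(e_x-e_y)$ of $\calQ$ are also minimizers, and one of them has a larger norm. So $\alpha$ is terminal, and $N_\nu(1_X)\geq N_\nu(\alpha)=b$.
\end{proof}

Summing over the $\nu\in(\N^*)^k$ and dividing by $k!$, we obtain:

\begin{cor}
With the same hypothesis, for any $k$, the matroid $f$ has at least as many partitions into exactly $k$ nonempty independent sets as $p_\mu$. Equivalently, $\Phi(f)(T)-\prod_i(T-i+1)^{\mu_i}$ is a linear combination, with coefficients in $\N$, of the polynomials $T(T-1)\cdots(T-k+1)$.
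\end{cor}

\begin{remark}
The rank partition $\rho$ of $f$ is defined as follows: $\rho_1+\cdots+\rho_j$ is the largest cardinality of a union of $j$ independent sets. By \cite{DdS}, $f$ has a coloring whose classes have cardinalities $\rho_1\geq\rho_2\geq\cdots$. The rank partition of $p_\rho$ is $\rho$. So Theorem \ref{theosym} gives the exact minimum of each coefficient of $\Psi$ over the matroids of rank partition $\rho$, and all these minima are attained by the same matroid.
\end{remark}

\subsection{Matroids with the fewest partitions into bases}

We fix $k\geq2$. A $k$-matroid is a matroid whose ground set is a disjoint union of $k$ bases. By Theorem \ref{theounion}, this means that $|A|\leq kf(A)$ for all $A\subseteq X$, with equality for $A=X$.

\begin{defi}
Let $f$ be a $k$-matroid of rank $r$. A set $A$ is tight if $|A|=kf(A)$; it is then a flat. We say that $f$ is irreducible if its only tight sets are $\emptyset$ and $X$. We say that $f$ is triangular if there is a chain of tight sets $F_1\subsetneq\cdots\subsetneq F_r=X$ with $f(F_j)=j$.
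\end{defi}

\begin{theo}\label{theoequal}
A $k$-matroid $f$ of rank $r$ satisfies $\Phi(f)(k)=(k!)^r$ if, and only if, it is triangular.
\end{theo}

\begin{proof}
Let $F$ be tight, and let $f^F$ be the matroid on $X\setminus F$ given by $f^F(A)=f(A\cup F)-f(F)$. In a coloring with $k$ colors, each class meets $F$ in a basis of $F$. So $f_{\mid F}$ and $f^F$ are $k$-matroids, and
\begin{equation}\label{EQ6}
\Phi(f)(k)=\Phi(f_{\mid F})(k)\,\Phi(f^F)(k).
\end{equation}
A $k$-matroid of rank one has $k!$ colorings with $k$ colors, so triangular matroids achieve equality.

Let us call extremal a $k$-matroid which achieves equality. Assume that some extremal matroid is not triangular, and let $r\geq2$ be the smallest rank of such a matroid. By (\ref{EQ6}) and Corollary \ref{corphi}, an extremal matroid of rank $r$ is either triangular or irreducible.

We write each irreducible extremal matroid of rank $r$ as $h_\alpha$, where $h$ is a simple matroid on a set $Y$ and all the $\alpha_x$ are positive, and we choose one for which $\|\alpha\|^2$ is maximal. Irreducibility means that
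\begin{equation}\label{EQ7}
\alpha(A)\leq kh(A)-1\qquad\mbox{for }\emptyset\subsetneq A\subsetneq Y.
\end{equation}

\textit{First step.} Let $x\neq y$ in $Y$, with $\alpha_x\geq\alpha_y$, and let $\alpha^\pm=\alpha\pm(e_x-e_y)$. By (\ref{EQ7}), both $h_{\alpha^\pm}$ are $k$-matroids of rank $r$. By Corollary \ref{corphi} and by (\ref{EQ5}) with $\nu=(r,\ldots,r)$, both are extremal. As $\|\alpha^+\|^2>\|\alpha\|^2$, the matroid $h_{\alpha^+}$ is triangular.

We obtain subsets $A_1\subsetneq\cdots\subsetneq A_{r-1}$ of $Y$ with $h(A_j)=j$ and $\alpha^+(A_j)=kj$. Comparing with (\ref{EQ7}), we find that each $A_j$ is a flat of $h$, and that
\begin{equation}\label{EQ8}
x\in A_j,\qquad y\notin A_j,\qquad\alpha(A_j)=kj-1.
\end{equation}
In particular, $A_1=\{x\}$ and $\alpha_x=k-1$. Taking for $y$ an element of minimal multiplicity, we see that all the other elements of $Y$ have multiplicity $k-1$.

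\medskip

\textit{Second step: the case $r=2$.} We have $2k=(|Y|-1)(k-1)+\alpha_y$, with $1\leq\alpha_y\leq k-1$. There are two possibilities.
\begin{itemize}
\item $k=2$ and $h_\alpha=U_{2,4}$. There are $6>4$ colorings with two colors.
\item $k\geq3$ and $\alpha=(k-1,k-1,2)$. Each color class omits one of the three points of $Y$, and these points are omitted $1$, $1$ and $k-2$ times. The number of colorings is
\[k(k-1)\cdot2\,((k-1)!)^2=\frac{2(k-1)}{k}(k!)^2>(k!)^2.\]
\end{itemize}
Both contradict extremality.

\medskip

\textit{Last step: the case $r\geq3$.} With $y$ of minimal multiplicity, (\ref{EQ8}) shows that $2k-1=\alpha(A_2)$ is a multiple of $k-1$. So $k=2$, all the multiplicities are $1$, $|Y|=2r$, and the first step applies to all pairs $x\neq y$. By (\ref{EQ7}), a line of $h$ has at most three points. Let $\tau$ be the number of lines with three points.

For any $x\neq y$, the flat $A_2$ is such a line, containing $x$ and avoiding $y$. So every point lies on at least two of these lines, and $3\tau\geq4r$.

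On the other hand, fix one of the chains above and put $A_r=Y$. A line with three points, contained in $A_j$ but not in the flat $A_{j-1}$, has at least two points in $A_j\setminus A_{j-1}$, and is determined by them. This set has two elements for $2\leq j\leq r-1$, and three for $j=r$. So $\tau\leq(r-2)+3$.

Therefore $r=3$ and $\tau=4$. A subset of $Y$ of cardinality three defines a coloring with two colors unless it, or its complement, is a line. So there are at least $20-8=12>8$ such colorings, a contradiction.
\end{proof}

\section{Obstruction to a second coproduct}\label{sec4}

In this section, loops are allowed. An element of $\calH_\calC$, or of one of its tensor powers, is called nonnegative if its coordinates in the basis given by matroids are nonnegative. A basis element occurs in it if the corresponding coordinate is not zero. A linear map is nonnegative if its values on matroids are.

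\begin{theo}\label{theonogo}
Let $\calC$ be a class of matroids, stable under isomorphisms, direct sums and restrictions, which contains $U_{1,2}$ and the graphic matroid $M(K_5)$. There is no nonnegative coproduct $\delta$, with a nonnegative counit $\epsilon$, making $(\calH_\calC,m,\Delta,\delta)$ a double bialgebra.
\end{theo}

This applies to the three families considered in \cite{Foissy1}: all matroids, graphic matroids, and linear matroids over a given field.

\begin{proof}
Assume that $\delta$ exists. We denote by $\co$ the coloop and by $\lo$ the loop; if $\lo\notin\calC$, the terms containing it are simply absent. We use the reduced coproduct $\tdelta(f)=\Delta(f)-f\otimes1-1\otimes f$ on nonempty matroids. It is nonnegative, and vanishes only on $\co$ and $\lo$. By (\ref{EQ2}), the empty matroid does not occur as a left factor of $\delta(f)$ when $f$ is nonempty, and the first identity of (\ref{EQ2}) also holds with $\tdelta$ in place of $\Delta$. Applying this to $\co$, we obtain
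\[\delta(\co)=\co\otimes p+\lo\otimes q,\qquad\epsilon(\co)p+\epsilon(\lo)q=\co,\]
with $p$ and $q$ nonnegative.

\medskip

\textit{First step: $\epsilon(\co)>0$.} Otherwise, $\epsilon(\lo)>0$ and $q=\co/\epsilon(\lo)$. Since $\tdelta(U_{1,2})=2\,\co\otimes\co$, the tensor $\lo\otimes\lo\otimes\co^2$ occurs in $(\tdelta\otimes\id)\circ\delta(U_{1,2})$. The only matroid whose reduced coproduct contains $\lo\otimes\lo$ is $\lo^2$, so $\lo^2\otimes\co^2$ occurs in $\delta(U_{1,2})$. By nonnegativity, $\co^2$ occurs in $(\epsilon\otimes\id)\circ\delta(U_{1,2})=U_{1,2}$, which is absurd.

Hence $\epsilon(\co)>0$ and, by nonnegativity again, $p$ is a multiple of $\co$.

\medskip

\textit{Second step: $\epsilon$ vanishes on any loopless matroid $f$ which is not free.} Let $n$ be the cardinality of $f$. As $(\id\otimes\epsilon)\circ\delta(f)=f$, some tensor $f\otimes f'$ occurs in $\delta(f)$. The iterated reduced coproduct of $f$ with $n$ factors is $n!\,\co^{\otimes n}$. Let us apply this iterated coproduct to the left factor of $\delta(f)$. By (\ref{EQ2}), the part of the result beginning with $\co^{\otimes n}$ is $n!\,\co^{\otimes n}\otimes p^n$. By nonnegativity, $\co^{\otimes n}\otimes f'$ occurs in it, so $f'=\co^n$. If $\epsilon(f)>0$, then $\co^n$ occurs in $(\epsilon\otimes\id)\circ\delta(f)=f$, and $f$ is free.

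As $\epsilon$ is a character, a matroid on which it is positive is therefore of the form $\co^a\lo^b$.

\medskip

\textit{Third step: contraction of a triangle.} Let $\tr=U_{2,3}$, which is one of the polynomial generators of $\calH_\calC$. We put
\[\theta=\epsilon\circ\frac{\partial}{\partial\tr},\qquad\Theta=(\id\otimes\theta)\circ\delta.\]
Both maps are nonnegative, and $\theta(hh')=\theta(h)\epsilon(h')+\epsilon(h)\theta(h')$. By the second step, a loopless matroid on which $\theta$ is not zero is of the form $\tr\co^a$. From (\ref{EQ2}),
\begin{align}\label{EQ9}
\Delta\circ\Theta&=(\Theta\otimes\id+\id\otimes\Theta)\circ\Delta,&
\epsilon\circ\Theta&=\theta,&
\varepsilon_\Delta\circ\Theta&=0.
\end{align}
Let $*$ be the convolution product dual to $\Delta$. It is commutative, so for any $k\geq1$,
\begin{equation}\label{EQ10}
\epsilon^{*k}\circ\Theta=k\,\theta*\epsilon^{*(k-1)}.
\end{equation}
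The proper restrictions of $\tr$ are free, so $\epsilon^{*k}(\Theta(\tr))=k$. Taking $k=1$, some matroid $f_1=\co^a\lo^b$ with $\epsilon(f_1)>0$ occurs in $\Theta(\tr)$. As $\epsilon^{*k}(f_1)=k^{a+b}\epsilon(f_1)$ for all $k$, nonnegativity gives $a+b\leq1$. By the last identity of (\ref{EQ9}), $f_1$ is not empty. So $f_1$ has exactly one element.

\medskip

\textit{Last step.} Let $f=M(K_5)$, which has ten elements and rank four. A restriction of $f$ on which $\theta$ is not zero has at most five elements, and a restriction on which $\epsilon$ is not zero has at most four. By (\ref{EQ10}),
\begin{equation}\label{EQ11}
\epsilon^{*2}(\Theta(f))=0.
\end{equation}
Let $f_0$ be obtained from $f$ by deleting a triangle. Then $f_0\otimes\tr$ occurs in $\Delta(f)$, so by (\ref{EQ9}), $f_0\otimes f_1$ occurs in $\Delta(\Theta(f))$. Hence, some matroid $h$ occurring in $\Theta(f)$ is an extension of $f_0$ by one element $y$, with $h_{\mid\{y\}}=f_1$.

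In $K_5$ minus a triangle, a subgraph on $v\in\{2,3,4,5\}$ vertices has at most $2v-3$ edges. So $|A|\leq2f_0(A)-1$ for any nonempty $A$. If $y$ is not a loop, it follows that $|A|\leq2h(A)$ for all $A$. By Theorem \ref{theounion}, $h$ has a coloring with two colors, so $\epsilon^{*2}(h)>0$. If $y$ is a loop, then $h=f_0\lo$ and $\epsilon(\lo)>0$; as $f_0$ has a coloring with two colors, again $\epsilon^{*2}(h)>0$. In both cases, nonnegativity contradicts (\ref{EQ11}).
\end{proof}

\begin{remark}
Some hypothesis on $\calC$ is needed. The partition matroids $p_\mu$ are stable under the contraction of \cite{Foissy1}, and they span a double bialgebra with nonnegative structure constants: it is the one of disjoint unions of complete graphs.
\end{remark}

\end{document}
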